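# The divergence function of random Gromov monsters and of their quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gruber and Sisto proved that random Gromov monsters have linear divergence along a subsequence. We determine the whole divergence function: it is equivalent to $\min_n g_ne^{r/g_n}$, where the $g_n$ are the girths of the defining graphs. The corresponding upper bound holds almost surely for every infinite quotient of the random group. It needs no assumption on expansion, girth, diameter or regularity, only average degree bounded away from 2. We prove property (T) in the same generality. We also show that Gromov's construction works when the girths grow only geometrically. This gives random Gromov monsters all of whose infinite quotients have linear divergence at all scales.

## 1. Introduction

Fix a finite non-empty set $S$, and put $\mathcal A=S\sqcup S^{-1}$ and $q=|\mathcal A|$. A *random labelling* $\alpha$ of a graph $\Gamma$ assigns independent uniform letters of $\mathcal A$ to its edges, with $\alpha(e^{-1})=\alpha(e)^{-1}$. If $G$ is generated by $S$, then $G/\Gamma$ is the quotient of $G$ by the labels of all closed paths in $\Gamma$. We write $F$ for the free group on $S$. Quotients are always generated by the image of $S$.

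For points $x,y,c$ of a Cayley graph of $Q$, consider the infimal length of a path from $x$ to $y$ avoiding the open ball of radius $\frac12d(c,\{x,y\})-2$ about $c$. The *divergence* $\operatorname{Div}_Q(r)$ is the supremum of these numbers over all triples with $d(x,y)\le r$. Write $f\preccurlyeq f'$ if $f(r)\le Lf'(Lr)+Lr+L$ for some $L$ and all $r$, and $f\asymp f'$ if this holds in both directions. The class of $\operatorname{Div}_Q$ is a quasi-isometry invariant [DMS].

### Known results

Gromov's construction [Gr, AD, C1] starts from a non-elementary torsion-free hyperbolic group $G$ and a regular expander with bounded ratio of diameter to girth. One subdivides each edge into $j$ edges, with $j$ large, passes to a sufficiently sparse subsequence $(\Sigma_n)$, and labels at random. The group $G/\bigsqcup_n\Sigma_n$ is a *random Gromov monster*.

To my knowledge, the best results on its divergence are those of Gruber and Sisto [GS].

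* For any $p<1$, the subsequence can be chosen so that, with probability at least $p$, the divergence is linear along a sequence comparable to $(\operatorname{girth}\Sigma_n)$.
* Further sparse subsequences give uncountably many inequivalent divergence functions.

Their proof uses expansion, and it uses small cancellation to control the image of $\Sigma_n$. That control is not available in arbitrary quotients.

Property (T) for these random groups is known under a spectral gap assumption on the graphs [Gr, Si, NS]. Non-elementary actions on hyperbolic spaces are excluded in [GST].

### New results

Let $0<\varepsilon<1$. A non-empty finite graph with $v(\Gamma)$ vertices and $e(\Gamma)$ edges is *$\varepsilon$-dense* if $v(\Gamma)\le(1-\varepsilon)e(\Gamma)$. It may be disconnected and may have loops or multiple edges. The $j$-subdivision of a graph of minimum degree at least 3 is $\frac1{3j}$-dense.

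**Theorem A.** *Let $\Gamma_1,\Gamma_2,\dots$ be $\varepsilon$-dense graphs and put $N_n=e(\Gamma_n)$. Assume $\sum_n\exp(-N_n^{1/3})<\infty$, as is the case if the $N_n$ are distinct. Almost surely the following holds for every infinite $I\subseteq\mathbb N$.*

*The group $F/\bigsqcup_{n\in I}\Gamma_n$ has property (T), and there is $C$ such that every infinite quotient $Q$ of it satisfies*
$$\operatorname{Div}_Q(r)\le C\,\log N_n\,\exp\!\Big(\frac{Cr}{\log N_n}\Big)\qquad\text{for all } r\ge0 \text{ and } n\in I.$$

In Gromov's setting $\log N_n$ is comparable to the girth. Taking $r=\log N_n$ therefore recovers the linear divergence theorem of [GS]. For general graphs the group in Theorem A may be finite. The next theorem gives infinite examples and shows that the bound is sharp at every scale.

**Theorem B.** *Let $G$ be a non-elementary torsion-free hyperbolic group generated by $S$, and let $d\ge3$ and $C_0>0$. There are $j_0$ and $K\ge2$ such that for all $j\ge j_0$ and $p<1$ there is $g_0$ with the following property.*

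*Let $\Theta_n$ be finite connected graphs with degrees in $[3,d]$ and $\operatorname{diam}\Theta_n\le C_0\operatorname{girth}\Theta_n$. Let $\Sigma_n$ be the $j$-subdivision of $\Theta_n$ and let $g_n$ be its girth. Assume $g_1\ge g_0$ and $g_{n+1}\ge Kg_n$. Then with probability at least $p$, for every infinite $I\subseteq \mathbb N$, the group $M_I=G/\bigsqcup_{n\in I}\Sigma_n$ satisfies:*

1. *$M_I$ is infinite, torsion-free and has property (T).*
2. *$\operatorname{Div}_{M_I}\asymp\Phi_I$, where $\Phi_I(r)=\min_{n\in I}g_ne^{r/g_n}$.*
3. *Every infinite quotient $Q$ of $M_I$ has $\operatorname{Div}_Q\preccurlyeq\Phi_I$, and $(\Sigma_n)_{n\in I}$ embeds weakly in $Q$.*

A *weak embedding* is a sequence of 1-Lipschitz maps $f_n:V(\Sigma_n)\to Q$ with $\max_x|f_n^{-1}(x)|/v(\Sigma_n)\to0$. A weakly embedded expander prevents coarse embedding into Hilbert space.

**Corollary C.**

1. *$M_I$ has linear divergence if and only if the ratios of consecutive terms of $(g_n)_{n\in I}$ are bounded. There exist random Gromov monsters, built from expanders, all of whose infinite quotients have linear divergence.*
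2. *Two groups as in Theorem B have equivalent divergence if and only if their sets $\{\log g_n:n\in I\}$ are at finite Hausdorff distance. So this set, up to finite Hausdorff distance, is a quasi-isometry invariant.*

### Method and credit

We find a random relation whose prefixes are spread out, in the sense of operator norms, in all non-amenable quotients at once (Section 3). We use it repeatedly to push a path away from a ball (Section 4). For Theorem B we make the inductive step of [Gr, AD] uniform in the hyperbolic group (Section 6).

Several ingredients adapt known ideas. Concentration of the labels read along a walk comes from [Gr, Si, NS]. The entropy identity in Lemma 3.2 is that of Kaimanovich and Vershik [KV]. Iterated replacement of paths is in the spirit of Bestvina and Mess [BM]. The use of rays and random walks to escape a ball follows [GS].

## 2. Norms of measures

Let $Q$ be generated by $S$. A ball of radius $r\ge0$ in $Q$ has at most $q^{2r}$ elements.

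Let $\lambda$ be the left regular representation on real $\ell^2(Q)$. For finitely supported $\nu:Q\to[0,\infty)$, let $\|\nu\|$ be the operator norm of $\sum_g\nu(g)\lambda(g)$. For a random element or word $Z$, let $\|Z\|$ be the norm of its law in $Q$. The *spectral radius* $\operatorname{sr}(Q)$ is the norm of a uniform letter. We use the following standard facts.

**(N1)** We have $\nu(g)\le\|\nu\|\le\sum_x\nu(x)$. The norm is monotone in $\nu$, subadditive, submultiplicative under convolution, and invariant under left and right translation. In particular, a uniform word of length $t$ has norm at most $\operatorname{sr}(Q)^t$.

**(N2)** By monotonicity, conditioning on an event of probability $P$ multiplies $\|Z\|$ by at most $1/P$. If $d(Z,Z')\le b$ always, then $\|Z'\|\le q^{2b}\|Z\|$.

**(N3)** The spectral radius does not decrease on passing to a quotient, and it equals 1 for finite groups. If $Q$ has property (T), there is $\kappa<1$ bounding the spectral radii of all its infinite quotients. Indeed, their regular representations have no non-zero invariant vectors, and by positivity the norm equals the top of the spectrum.

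**(N4)** The $\nu$-mass of a coset of a cyclic subgroup is at most $\|\nu\|$. To see this, restrict $\nu$ to the coset and translate it into the subgroup. On an amenable subgroup, norm equals mass.

## 3. One randomly labelled graph

In this section $\Gamma$ is $\varepsilon$-dense with $N$ edges, and $N$ is large in terms of $q$ and $\varepsilon$. Put
$$m=\Big\lfloor\frac{\log N}{100\log q}\Big\rfloor,\qquad J=\lceil4/\varepsilon\rceil .$$
Thus $q^{2m}\le N^{1/50}$. A path is *reduced* if it does not backtrack.

### 3.1 Passing to a subgraph

**Lemma 3.1.** *Either $\Gamma$ contains at least $N^{1/2}$ edge-disjoint cycles of one common length $l\le 2m$, or it has a subgraph $\Lambda$ such that:*

* *(Λ1) $e(\Lambda)\ge\varepsilon N/4$;*
* *(Λ2) $\operatorname{girth}\Lambda>2m$;*
* *(Λ3) all degrees in $\Lambda$ are at least 2, and any $J$ consecutive vertices of a reduced path include one of degree at least 3;*
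* *(Λ4) vertices in the same component of $\Lambda$ are at distance at most $C_\varepsilon\log N$ in $\Gamma$, where $C_\varepsilon$ depends only on $\varepsilon$.*

*Proof.* Suppose the first alternative fails. Delete the edges of a maximal edge-disjoint family of cycles of length at most $2m$. This removes at most $4m^2N^{1/2}\le\varepsilon N/4$ edges and gives (Λ2).

Next use the usual ball-growing argument. Choose a non-isolated vertex $x$, and let $e_r$ count the edges with an endpoint within distance $r$ of $x$. Since $1\le e_r\le N$, some $r\le\log N/\log(1+\varepsilon/4)$ satisfies $e_{r+1}\le(1+\varepsilon/4)e_r$. The ball of radius $r+1$ spans at least $e_r$ edges, and at most $\varepsilon e_r/4$ edges leave it. Delete the edges that leave it, set the ball aside, and repeat in the rest of the graph. This removes at most $\varepsilon N/4$ edges in total and gives (Λ4). The resulting graph has $e-v\ge\varepsilon N/2$.

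Finally, for as long as possible, delete one of the following together with all incident edges:

* a vertex of degree at most 1;
* $J$ vertices of degree 2 that are consecutive on an embedded path.

The first operation does not decrease $e-v$. The second decreases it by at most 1 and is used at most $N/J\le\varepsilon N/4$ times. The remaining graph $\Lambda$ satisfies (Λ1). It satisfies (Λ3) because $J\le2m$, so $J$ consecutive vertices of a reduced path are distinct. ∎

In the first alternative, the cycles carry independent uniform words. With probability at least
$$1-q^{2m}\exp(-N^{1/2}q^{-2m})\ge1-\exp(-N^{1/3}),$$
every word of length $l$ occurs among them. Then all letters are equal in $F/\Gamma$, so $|F/\Gamma|\le2$.

For the rest of this section fix $\Lambda$ as in the second alternative, chosen without reference to the labels. Property (Λ4) is used only in Proposition 3.6.

### 3.2 Two couplings

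Let $E_0,E_1,\dots$ be the non-backtracking random walk on the oriented edges of $\Lambda$, with $E_0$ uniform. Its transition matrix is doubly stochastic, so the walk is stationary. Put
$$W_t=\alpha(E_1)\cdots\alpha(E_t).$$
Given a second copy $(E'_t)$ with $E_0'=E_0$, define $W'_t$ in the same way. Let $\tau$ be the largest $i\in\{0,\dots,m\}$ such that the copies agree up to time $i$.

In the *free coupling* $\mathbb P_1$, the copies are conditionally independent given $E_0$. By (Λ3),
$$\mathbb P_1(\tau\ge i)\le2^{-\lfloor i/J\rfloor},\qquad \mathbb P_1(\tau=0)\ge\frac1{2J}.\tag{1}$$
For the second inequality, stationarity and (Λ3) show that $E_0$ ends at a vertex of degree at least 3 with probability at least $1/J$.

In the *closed coupling* $\mathbb P_2$ of length $T$, the copies are conditionally independent given $(E_0,E_T)$. Each has the law of the original walk, and $E_T=E'_T$. Hence $W_T=W'_T$ in $F/\Gamma$ for every labelling.

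**Lemma 3.2.** *There are $L=L(q,\varepsilon)$ and an integer $T\in[m,Lm]$ such that $\mathbb P_2(\tau=0)\ge1/(4J)$.*

*Proof.* Let $I_t=I(E_1;E_t\mid E_0)\ge0$ be the conditional mutual information. By the Markov property and stationarity,
$$I_t=H(E_t\mid E_0)-H(E_{t-1}\mid E_0),$$
where $H$ is Shannon entropy. Thus $\sum_tI_t\le\log(2N)$. For $L$ large, some $T\in[m,Lm]$ therefore has $I_T\le1/(32J^2)$.

Compare the law of $E_1$ given $(E_0,E_T)$ with its law given $E_0$. By the inequalities of Pinsker and Jensen, their expected total variation distance is at most $\sqrt{I_T/2}\le1/(8J)$. Passing to two independent samples at most doubles this distance. So $\mathbb P_2(E_1\ne E_1')\ge\mathbb P_1(E_1\ne E'_1)-1/(4J)$, and (1) applies. ∎

Fix this $T$. Neither coupling depends on the labels.

### 3.3 Equidistribution

For either coupling, define the *ideal law* of $(\tau,W_m,W'_m)$ as follows. The variable $\tau$ has its true law. Given $\tau=i$, the two words share their first $i$ letters, and the $2m-i$ letters involved are independent and uniform.

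Call a labelling *good* if, for both couplings, each value of $(\tau,W_m,W_m')$ has probability within $N^{-1/4}$ of its ideal probability. There are at most $(m+1)q^{2m}\le N^{1/20}$ values. So for a good labelling the true and ideal laws are at $\ell^1$-distance at most $N^{-1/5}$.

**Lemma 3.3.** *A random labelling is good with probability at least $1-\exp(-N^{1/3})$.*

*Proof.* By (Λ2), the union of the paths $E_1\cdots E_m$ and $E'_1\cdots E'_m$ is a tree. Hence $E_1,\dots,E_m,E'_{\tau+1},\dots,E'_m$ are distinct unoriented edges. The ideal law is therefore the average of the true law over all labellings.

By stationarity, a given edge occurs in one of the two paths with probability at most $2m/e(\Lambda)$. Changing its label changes the probability of any value by at most that amount. By McDiarmid's bounded differences inequality [McD], a deviation larger than $N^{-1/4}$ has probability at most
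$$2\exp\Big(-\frac{2N^{-1/2}}{e(\Lambda)\,(2m/e(\Lambda))^2}\Big)\le2\exp\Big(-\frac{\varepsilon N^{1/2}}{8m^2}\Big).$$
Sum over the values and the two couplings. ∎

For the rest of this section the labelling is fixed and good. All probabilities refer to the walks.

**Lemma 3.4.** *For each $\kappa<1$ there are $a>0$ and $N_*$, depending only on $q,\varepsilon,\kappa$, with the following property. Suppose $N\ge N_*$ and $\operatorname{sr}(Q)\le\kappa$. If $t\ge m$ and $Y\in Q$ is a function of $E_0,\dots,E_{t-m}$, then*
$$\|Y\,\alpha(E_{t-m+1})\cdots\alpha(E_t)\|\le \frac{e^{-am}}{8J}.$$
*In particular this bound holds for $\|W_t\|$.*

*Proof.* For an oriented edge $e$ put $A_e=\mathbb E[\lambda(W_m)\mid E_0=e]$. By the Markov property, the operator to be estimated is $\mathbb E[\lambda(Y)A_{E_{t-m}}]$. For a unit vector $\xi$, Jensen's inequality and stationarity give
$$\big\|\mathbb E[\lambda(Y)A_{E_{t-m}}]\xi\big\|^2\le\mathbb E\|A_{E_0}\xi\|^2=\mathbb E_1\langle\lambda(W_m)\xi,\lambda(W'_m)\xi\rangle .$$
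Under the ideal law with $\tau=i$, the common prefix cancels by unitarity. The remaining words are independent and uniform of length $m-i$, so the conditional expectation is at most $\kappa^{2(m-i)}$. By goodness and (1), the right side is at most
$$N^{-1/5}+\kappa^m+2^{-\lfloor m/(2J)\rfloor}.$$
This decays exponentially in $m$. ∎

For a word $U$, write $U_t$ for its prefix of length $t$.

**Corollary 3.5.** *Suppose $N\ge N_*$ and $Q$ is a quotient of $F/\Gamma$ with $\operatorname{sr}(Q)\le\kappa$. There is a random pair $(U,U')$ of words of length $T$ such that:*

* *(R1) $U=U'$ in $Q$;*
* *(R2) $(U_m,U'_m)$ is uniform on $\mathcal A^m\times\mathcal A^m$;*
* *(R3) $\|U_t\|,\|U'_t\|\le e^{-am}$ for $m\le t\le T$.*

*Proof.* For all $u,u'\in\mathcal A^m$, Lemma 3.2 and goodness give
$$\mathbb P_2(W_m=u,\ W'_m=u')\ge\frac{q^{-2m}}{4J}-N^{-1/4}\ge\frac{q^{-2m}}{8J}.$$
Choose $(u,u')$ uniformly, and let $(U,U')$ be $(W_T,W'_T)$ conditioned on this event. Then (R1) and (R2) hold. The law of $(U,U')$ is at most $8J$ times that of $(W_T,W_T')$, so Lemma 3.4 gives (R3). ∎

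### 3.4 Property (T)

We use the following theorem of Mok, Korevaar–Schoen and Shalom; see [Oz, Appendix] for a proof. If a group generated by $S$ fails property (T), then it has an orthogonal representation $\pi$ and a non-zero cocycle $\chi$ with $\sum_{s\in\mathcal A}\chi(s)=0$. Here *cocycle* means $\chi(gh)=\chi(g)+\pi(g)\chi(h)$.

**Proposition 3.6.** *For a good labelling, $F/\Gamma$ has property (T).*

*Proof.* Otherwise take $\chi$ as above, normalised by $\frac1q\sum_s\|\chi(s)\|^2=1$. Put
$$D_t=\chi(W_t)-\chi(W_{t-1})=\pi(W_{t-1})\chi(\alpha(E_t)),$$
so that $\|D_t\|^2\le q$. We claim that for some $c=c(q,\varepsilon)>0$,
$$\big|\mathbb E\langle D_1,D_t\rangle-\mathbf 1_{t=1}\big|\le N^{-c}\qquad\text{for all }t\ge1.\tag{2}$$

Suppose $t\le m$. Under the ideal law $W_m$ is uniform, and the expectation is exactly $\mathbf 1_{t=1}$. The error is at most $qN^{-1/5}$.

Suppose $t>m$, and put $z_e=\mathbb E[D_m\mid E_0=e]$. Conditioning on $E_0,\dots,E_{t-m}$, which determine $D_1$, gives
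$$|\mathbb E\langle D_1,D_t\rangle|=|\mathbb E\langle D_1,\pi(W_{t-m})z_{E_{t-m}}\rangle|\le\big(q\,\mathbb E\|z_{E_0}\|^2\big)^{1/2}.$$
Now $\mathbb E\|z_{E_0}\|^2=\mathbb E_1\langle D_m,D'_m\rangle$. Under the ideal law, the conditional expectation is 1 if $\tau=m$. It is 0 if $\tau<m$, since the last letter of $W_m$ is then uniform and independent of all other letters. Hence
$$\mathbb E\|z_{E_0}\|^2\le qN^{-1/5}+2^{-\lfloor m/J\rfloor}.$$
This proves (2).

By stationarity and orthogonality of $\pi$, we have $\mathbb E\langle D_i,D_{i+t-1}\rangle=\mathbb E\langle D_1,D_t\rangle$. For $t=\lfloor N^c/2\rfloor$ we obtain
$$\mathbb E\|\chi(W_t)\|^2\ge t-t^2N^{-c}\ge t/2.$$
But by (Λ4), $W_t$ has length at most $C_\varepsilon\log N$ in $F/\Gamma$. So $\|\chi(W_t)\|^2\le q(C_\varepsilon\log N)^2$, a contradiction for large $N$. ∎

## 4. From a random relation to detours

**Proposition 4.1.** *Given $q$, $\kappa\in(0,1)$, $a>0$ and $L$, there are $m_0$ and $C$ with the following property. Suppose $m\ge m_0$, $m\le T\le Lm$ and $\operatorname{sr}(Q)\le\kappa$. If a random pair of words of length $T$ satisfies (R1)–(R3), then*
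$$\operatorname{Div}_Q(r)\le Cm\,e^{Cr/m}\qquad\text{for all }r\ge0.$$

*Proof.* All constants depend only on $q,\kappa,a,L$. Choose successively small constants $\sigma_1\gg\sigma_2\gg\sigma_3>0$, and put $s=\lfloor\sigma_1m\rfloor$, $b=\lfloor\sigma_2m\rfloor$, $h=\lfloor\sigma_3m\rfloor$. For large $m$ we then have $1\le h\le b\le s\le m/4$ and
$$q^{3s}e^{-am}\le\kappa^b,\qquad q^{2b}\kappa^s\le\kappa^b,\qquad(2T+2)q^{2h}\kappa^b\le e^{-h}.\tag{3}$$
The *occupation measure* of a random edge path assigns to each element of $Q$ its expected number of visits.

**Step 1: paths that are spread out away from their ends.** Let $|g|\le3s$, and fix a geodesic word $w$ for $g$, of length $i$. Condition on $U'_i=w$, an event of probability $q^{-i}$, and write $U'=wV$. By (R1), reading $U$ and then $V^{-1}$ gives a random path $P_g$ from $1$ to $g$. Its length lies between $T$ and $2T$, and its vertices are the $U_t$ and the $gV_t$.

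For $t>b$, each of these vertices has norm at most $\kappa^b$ under the conditioned law. Indeed, by (R2), $U_t$ is a uniform word if $t\le m$, and $V_t$ is a uniform word if $t+i\le m$. In the other cases (R3) and (N2) give the bound $q^{3s}e^{-am}\le\kappa^b$.

**Step 2: paths that are spread out everywhere.** Let $|g|\le h$, and let $Z,Z'$ be independent uniform words of length $s$. Given $Z,Z'$, sample $P_{Z^{-1}gZ'}$ and translate it on the left by $Z$. This gives a random path $\widehat P_g$ from $Z$ to $gZ'$, with vertices $ZU_t$ and $gZ'V_t$.

For $t>b$, each of these vertices contributes a measure of norm at most $\kappa^b$. This follows from Step 1 by averaging over $Z,Z'$. For $t\le b$ they are within distance $b$ of $Z$ and $gZ'$ respectively. By (N2) their norms are then at most $q^{2b}\kappa^s\le\kappa^b$.

So the occupation measure $\nu_g$ of $\widehat P_g$ has norm at most $(2T+2)\kappa^b$. By (3), the measure $\nu=\sum_{|g|\le h}\nu_g$ satisfies
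$$\|\nu\|\le e^{-h}.$$

**Step 3: iteration.** Let $p_0$ be a geodesic between distinct vertices $x',y'$. Given $p_i$, define $p_{i+1}$ as follows.

Mark every $h$-th vertex of $p_i$, starting with the first, and also its last vertex. Call the marked vertices $x_0,\dots,x_k$. Choose fresh independent uniform words $Z_0,\dots,Z_k$ of length $s$. For each $l$, join $x_{l-1}Z_{l-1}$ to $x_lZ_l$ by the path $x_{l-1}\widehat P_{x_{l-1}^{-1}x_l}$, constructed using $(Z,Z')=(Z_{l-1},Z_l)$. Let $p_{i+1}$ be the concatenation of these paths.

Let $\omega_i$ be the occupation measure of $p_i$. Given $p_i$, the $l$-th new path has occupation measure at most $\delta_{x_{l-1}}*\nu$. Hence $\omega_{i+1}\le\omega_i*\nu$. Put $D=\lceil2T/h\rceil$, which is bounded by a constant. By induction,
$$\|\omega_i\|\le(d(x',y')+1)e^{-ih},\qquad \operatorname{length}(p_i)\le(d(x',y')+h)D^i.\tag{4}$$
The words attached to the initial vertex in successive rounds form a simple random walk of $is$ steps from $x'$ to the start of $p_i$. Similarly, a simple random walk joins $y'$ to the end of $p_i$.

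**Step 4: avoiding a ball.** Let $t\ge1$ be an integer. Let $x,y,c$ be vertices with $d(x,y)\le t$, and put $r_0=d(c,\{x,y\})$. We join $x$ to $y$ by a path of length at most $Cme^{Ct/m}$ staying at distance at least $r_0/2$ from $c$. This suffices. For arbitrary points, move each of the three to a nearest vertex; the additive constant 2 in the definition of divergence absorbs the change.

If $r_0\ge t$, a geodesic from $x$ to $y$ works. So assume $r_0<t$. Then $x$ and $y$ are within distance $2t$ of $c$.

Choose an integer $M\ge2$ such that $q^{2t}\kappa^{(M-1)t}/(1-\kappa)\le1/4$ for all $t\ge1$. Let $B$ be the closed ball of radius $t$ about $c$. A simple random walk starting at distance at least $Mt$ from $c$ needs at least $(M-1)t$ steps to reach $B$. By (N1), it ever meets $B$ with probability at most $1/4$.

Since $Q$ is infinite, there is a bi-infinite geodesic through $x$. One of its two rays from $x$ stays at distance at least $d(x,c)/2$ from $c$. Otherwise two points on opposite rays would be at distance both less than and greater than $d(x,c)$. Follow this ray for $(M+2)t$ steps to a vertex $x'$, and construct $y'$ from $y$ in the same way. Then $x'$ and $y'$ are at distance at least $Mt$ from $c$, and $d(x',y')\le(2M+5)t$. If $x'=y'$ we are done.

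Otherwise apply Step 3. By (4) and (N1),
$$\mathbb P(p_i\text{ meets }B)\le q^{2t}\big((2M+5)t+1\big)e^{-ih}.$$
This is at most $1/4$ for $i=\lceil M't/h\rceil$, where $M'$ is a suitable constant. So with probability at least $1/4$, the path $p_i$ and the two walks leading to its ends all avoid $B$. Together with the two ray segments they form the required path. Its length is at most
$$2(M+2)t+2is+\big((2M+5)t+h\big)D^i\le Cm\,e^{Ct/m}.\qquad∎$$

## 5. Proof of Theorem A

Apply Lemma 3.1 to each large $\Gamma_n$. By the remark following that lemma, Lemma 3.3 and Borel–Cantelli, almost surely the following holds for all large $n$: either $|F/\Gamma_n|\le2$, or the labelling of the chosen subgraph is good. Fix such an outcome and an infinite set $I$.

If $F/\Gamma_n$ is finite for some $n\in I$, the conclusion is trivial. Otherwise $F/\bigsqcup_{n\in I}\Gamma_n$ has property (T) by Proposition 3.6, since (T) passes to quotients. By (N3), a single $\kappa<1$ bounds the spectral radii of all its infinite quotients.

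Corollary 3.5 and Proposition 4.1 now give the stated inequality for all large $n\in I$, with a constant independent of $n$ and $Q$. For the finitely many remaining $n$, use the inequality for one large index $n'\in I$ with $N_{n'}\ge N_n$, and increase $C$. ∎

## 6. A uniform inductive step

### 6.1 The small cancellation theorem

We recall the theorem of Delzant and Gromov in Coulon's formulation [C1].

Let a non-elementary torsion-free group $H$ act properly and cocompactly by isometries on a proper geodesic space $X$ satisfying the four-point condition with constant $\delta$. A subset $Y$ is *strongly quasi-convex* if:

* $d(x,Y)\le(y|y')_x+2\delta$ for all $x\in X$ and $y,y'\in Y$, where $(y|y')_x$ is the Gromov product;
* its induced length metric satisfies $d_Y\le d+8\delta$.

Let $Y$ be such a subset, and suppose that $R=\operatorname{Stab}(Y)$ acts cocompactly on it.

The *cone-off* $\dot X$ is obtained by attaching a hyperbolic cone of radius $\rho$ to each translate of $Y$. The distance in $\dot X$ between points of $X$ is the infimal cost of a finite chain in $X$ joining them. A link $(y,y')$ costs $d(y,y')$. If both points lie in a translate $hY$, it may instead cost $\zeta(d_{hY}(y,y'))$, where
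$$\sinh\frac{\zeta(t)}2=\sinh\rho\cdot\sin\Big(\frac12\min\Big\{\pi,\frac t{\sinh\rho}\Big\}\Big).$$
In particular $\zeta(t)\ge c_\rho\min\{t,1\}$ for some $c_\rho>0$. Put $\bar X=\dot X/\langle\!\langle R\rangle\!\rangle$.

**Theorem 6.1** ([C1, Proposition 3.15 and Section 6]). *There are universal positive constants $\delta_0,\Delta_0,T_0,\rho,\delta_1,\theta_0$ with the following property. Suppose that:*

* *$\delta\le\delta_0$;*
* *for $h\notin R$, the $5\delta$-neighbourhoods of $Y$ and $hY$ intersect in a set of diameter at most $\Delta_0$;*
* *every non-trivial element of $R$ moves every point of $X$ by at least $T_0$.*

*Then:*

1. *$\bar X$ is a $\delta_1$-hyperbolic geodesic space;*
2. *every non-trivial element of $\langle\!\langle R\rangle\!\rangle$ moves every point of $X$ by at least $\theta_0$;*
3. *$H/\langle\!\langle R\rangle\!\rangle$ is torsion-free.*

See also [C2, Theorem 4.8] for a summary of the metric conclusions. Conclusion 3 is a case of the fact that a finite subgroup of the quotient either lifts to $H$ or embeds in $\operatorname{Stab}(Y)/R$; compare [C1, Section 7.2].

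### 6.2 Uniform estimates

From now on, hyperbolicity constants of Cayley graphs refer to slim triangles.

**Proposition 6.2.** *Given $q$, $\kappa\in(0,1)$ and $C_1$, there are $\beta,\theta\in(0,1)$ and $A\ge1$ with the following property. Let $H$ be a torsion-free group generated by $S$ with $\operatorname{sr}(H)\le\kappa$. Let $\Gamma$ be a finite connected graph of finite girth $g$, with $\operatorname{diam}\Gamma\le C_1g$. Put $\sigma=\beta g$ and assume:*

* *$\sigma\ge1$ and $X=\operatorname{Cay}(H,S)$ is $\sigma$-hyperbolic;*
* *$\Gamma$ has at most $e^\sigma$ reduced paths of length at most $g$, including trivial paths.*

*Then with probability at least $1-3e^{-\sigma}$, the group $H/\Gamma$ is torsion-free, its Cayley graph is $Ag$-hyperbolic, and every non-trivial element of $\ker(H\to H/\Gamma)$ has length at least $\theta g$.*

*Proof.* The constants $a_i$ and $c_i$, and those implicit in $O(\cdot)$, depend only on $q$ and $\kappa$. We choose $\beta$ last, small in terms of them. A reduced path of length less than $g$ is embedded, so its label is a uniform word.

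**Step 1: quasi-convexity.** Choose $a_0\in(0,1)$ with $q^{2a_0}\kappa\le1$. For a reduced path $p$ of length $|p|<g$, (N1) gives
$$\mathbb P\big(|\alpha(p)|_H\le a_0|p|-2\sigma\big)\le q^{-4\sigma}\le e^{-2\sigma}.$$
Outside an event of probability at most $e^{-\sigma}$, no such path satisfies this inequality. Assume this from now on.

Let $f:\widetilde\Gamma\to X$ be a label-preserving map from the universal cover. It is equivariant under a homomorphism $\varphi:\pi_1\Gamma\to H$. Let $R$ be the image of $\varphi$, so that $H/\Gamma=H/\langle\!\langle R\rangle\!\rangle$.

After dividing all distances by $\sigma$, the space $X$ is 1-hyperbolic. Images of geodesics of $\widetilde\Gamma$ are then $\frac1{2\beta}$-local quasi-geodesics, with constants depending only on $a_0$. For small $\beta$, the stability theorem for local quasi-geodesics [CDP, Chapter 3] applies. In the original metric it gives $a_1,c_1>0$ such that
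$$d(fx,fy)\ge a_1d(x,y)-c_1\sigma\qquad(x,y\in\widetilde\Gamma),\tag{5}$$
and $f([x,y])$ is within Hausdorff distance $c_1\sigma$ of any geodesic $[fx,fy]$.

A non-trivial element of $\pi_1\Gamma$ has translation length at least $g$ on $\widetilde\Gamma$. Applying (5) to its powers shows that its image in $R$ moves every point of $X$ by at least $a_1g$.

Let $Y$ be the closed $c_1\sigma$-neighbourhood of $f(\widetilde\Gamma)$. It contains every geodesic with endpoints in $f(\widetilde\Gamma)$. Hence $d_Y\le d+4c_1\sigma$, and geodesics with endpoints in $Y$ stay within $2\sigma$ of $Y$. So for a suitable $\delta=c_2\sigma$, the space $X$ satisfies the four-point condition with constant $\delta$ and $Y$ is strongly quasi-convex. The group $R$ acts cocompactly on $Y$.

**Step 2: overlaps.** Suppose $h\notin R$, and that the $5\delta$-neighbourhoods of $Y$ and $hY$ share two points at distance $\Delta$. We show that $\Delta=O(\sigma)$, outside two further events that do not depend on $h$.

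By thinness of quadrilaterals and Step 1, there is a geodesic $[x,y]$ between vertices of $\widetilde\Gamma$, of length at least $\Delta-O(\sigma)$, with the following property. Each of its vertices $z$ has a partner vertex $z'\in\widetilde\Gamma$ with
$$d(fz,hfz')\le c_3\sigma.\tag{6}$$

Choose $c_4\ge1$ with $q^{4c_3}\kappa^{c_4}\le e^{-3}$, and put $l=\lceil c_4\sigma\rceil$. By (5) and (6) there is $c_5$ such that, for vertices $z,w$ of $[x,y]$,
$$d(z,w)\le l\quad\Longrightarrow\quad d(z,w)+d(z',w')\le c_5\sigma.\tag{7}$$
Put $c_6=c_3+c_5$. Choose $c_7\ge c_4$ with $q^{4c_6}\kappa^{c_7}\le e^{-2}$, and put $l'=\lceil c_7\sigma\rceil$. Take $\beta$ so small that $l'<g$ and $3c_5\sigma<g$. We exclude the following two events.

* **(E1)** We have $\alpha(p)=u\,\alpha(p')\,v$ in $H$ for some $u,v$ of length at most $c_3\sigma$, and some reduced paths $p,p'$ with no common unoriented edge, where $|p|=l$ and $|p'|\le g$.
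* **(E2)** We have $\alpha(p)^{-1}u\,\alpha(p)=v$ in $H$ for some non-trivial $u,v$ of length at most $c_6\sigma$, and some reduced path $p$ with $|p|=l'$.

In (E1) the two labels are independent. So its probability is at most $e^{2\sigma}q^{4c_3\sigma}\kappa^l\le e^{-\sigma}$.

In (E2), for fixed $u,v$, the element $\alpha(p)$ must lie in a fixed coset of the centraliser of $u$. This centraliser is cyclic because $H$ is torsion-free and hyperbolic. By (N4), the probability of (E2) is at most $e^\sigma q^{4c_6\sigma}\kappa^{l'}\le e^{-\sigma}$.

Assume neither event occurs, and suppose that $d(x,y)\ge2l'$. For each vertex $z$ of $[x,y]$, choose a vertex $w\in[x,y]$ at distance $l$ from it. By (6), (7) and the failure of (E1), the projections of $[z,w]$ and $[z',w']$ to $\Gamma$ share an edge. By (7) there is therefore $\gamma_z\in\pi_1\Gamma$ with
$$d(\gamma_zz,z')\le c_5\sigma.$$
If $z,z_1$ are adjacent vertices of $[x,y]$, then (7) gives $d(\gamma_zz,\gamma_{z_1}z)\le3c_5\sigma<g$. Hence $\gamma_z=\gamma_{z_1}$, and all the $\gamma_z$ equal one element $\gamma$.

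Since $h\notin R$, the element $h_1=h\varphi(\gamma)$ is non-trivial. For every vertex $z$ of $[x,y]$, the element $u_z=f(z)^{-1}h_1f(z)$ is non-trivial and has length at most $c_6\sigma$. The label of a subsegment $[z,w]$ of length $l'$ conjugates $u_z$ to $u_w$. This is (E2), a contradiction.

Thus $d(x,y)<2l'$, and $\Delta\le c_8\sigma$. Since $Y$ is unbounded, it also follows that $\operatorname{Stab}(Y)=R$.

**Step 3: the quotient.** Rescale $X$ by the factor $T_0/(a_1g)$. The hyperbolicity constant and the overlap bound become $O(\beta)$, and non-trivial elements of $R$ move all points by at least $T_0$. For small $\beta$, Theorem 6.1 applies. It gives torsion-freeness, and the bound on the kernel for any $\theta\le a_1\theta_0/T_0$.

Let $X'=X/\langle\!\langle R\rangle\!\rangle$, the rescaled Cayley graph of $H/\Gamma$. The image of $f(\widetilde\Gamma)$ in $X'$ is an image of $\Gamma$. So each translate of $Y$ has image of diameter at most
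$$D'=(C_1+1+2c_1)T_0/a_1.$$
A link of cost $\zeta(t)\ge c_\rho\min\{t,1\}$ therefore joins points whose images in $X'$ are at distance at most $\min\{t,D'\}$. Summing over chains shows that $X'\to\bar X$ is a bi-Lipschitz embedding, with constant depending only on $\rho$ and $D'$. Its image is $\rho$-dense.

By quasi-isometry invariance of hyperbolicity, $X'$ is hyperbolic with a constant depending only on $q,\kappa,C_1$. Undoing the rescaling gives the constant $Ag$. ∎

## 7. Proofs of Theorem B and Corollary C

### Construction

As in [AD, GS], fix a non-elementary torsion-free hyperbolic quotient $H$ of $G$ with property (T). By (N3), choose $\kappa\in(0,1)$ bounding the spectral radii of the infinite quotients of $H$. Take $\beta,\theta,A$ from Proposition 6.2 with $C_1=C_0+1$, and put
$$K=\max\{2,A/\beta\},\qquad j_0=\lceil2(C_0+1)\log d/\beta\rceil.$$

Fix $j\ge j_0$. We have $\operatorname{diam}\Sigma_n\le C_1g_n$ and
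$$2^{g_n/(2j)-1}\le v(\Theta_n)\le d^{\,C_0g_n/j+1}.$$
In particular $\log e(\Sigma_n)$ lies between two positive constant multiples of $g_n$. The number of reduced paths of length at most $g_n$ in $\Sigma_n$ is at most
$$j(g_n+1)\,d^{\,(C_0+1)g_n/j+4}.$$
This is at most $e^{\beta g_n}$ once $g_0$ is large. Increase $g_0$ so that $\beta g_0\ge1$ and $\theta g_0>1$, the Cayley graphs of $G$ and $H$ are $\beta g_0$-hyperbolic, and
$$\sum_{n\ge1}3\cdot2^n\exp(-\beta2^{n-1}g_0)\le1-p.$$

For finite $P\subset\mathbb N$, let $G_P$ and $H_P$ be the quotients of $G$ and $H$ by $\bigsqcup_{n\in P}\Sigma_n$. Reveal the labellings in order. Suppose that for all $P\subseteq\{1,\dots,n-1\}$, both groups are non-trivial and torsion-free, with $\beta g_n$-hyperbolic Cayley graphs. This holds for $n=1$.

Each $H_P$ is then an infinite quotient of $H$, so $\operatorname{sr}(G_P)\le\operatorname{sr}(H_P)\le\kappa$. Apply Proposition 6.2 to $\Sigma_n$ and each of these $2^n$ groups. With conditional probability at least $1-3\cdot2^ne^{-\beta g_n}$, its conclusion holds for all of them. The new groups are non-trivial because $\theta g_n>1$. Since $Ag_n\le\beta g_{n+1}$, the induction continues.

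With probability at least $p$, every step succeeds. The graphs $\Sigma_n$ are $\frac1{3j}$-dense and satisfy the summability hypothesis of Theorem A. So we may assume that its conclusion holds too.

Let $I$ be infinite. For $n\in I$, let $n^+$ be its successor in $I$, and put $G_n=G_{I\cap[1,n]}$. Then $M_I$ is the direct limit of the $G_n$. Since the girths increase, we have:

$(*)$ The graph $\operatorname{Cay}(G_n,S)$ is $Ag_n$-hyperbolic, and $\ker(G_n\to M_I)$ contains no non-trivial element of length less than $\theta g_{n^+}$.

In particular $M_I$ is non-trivial and torsion-free, hence infinite. Theorem A gives property (T). It also gives $\operatorname{Div}_Q\preccurlyeq\Phi_I$ for every infinite quotient $Q$ of $M_I$, including $M_I$ itself.

### The lower bound

Let $n\in I$ and $g_n\le t<g_{n^+}$. Put $\delta=Ag_n$ and $r=\lceil4At\rceil$. In the Cayley graph of $M_I$, take a geodesic of length $2r$ between vertices, with midpoint $c$. Consider an edge path of length $\ell\ge 2r$ joining its endpoints and avoiding the open ball of radius $r/2-2$ about $c$.

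Suppose $\ell<\theta g_{n^+}/2$. The path and the geodesic form a loop of length less than $\theta g_{n^+}$. By $(*)$ it lifts to a loop in $\operatorname{Cay}(G_n,S)$. The projection is 1-Lipschitz, so the lifted geodesic is a geodesic, and the lifted path stays at distance at least $r/2-2$ from its midpoint.

In a 1-hyperbolic space, a geodesic lies within distance $|\log_2\ell'|+1$ of any path of length $\ell'$ with the same endpoints [BH, III.H.1.6]. Applying this after dividing distances by $\delta$ gives
$$\frac{r/2-2}{\delta}\le\log_2\frac\ell\delta+1.$$
Hence $\ell\ge\frac\delta8\,2^{r/(2\delta)}\ge\frac18g_ne^{t/g_n}$.

Since $2r\le10At$, in all cases we obtain
$$\operatorname{Div}_{M_I}(10At)\ge\min\Big\{\frac\theta2g_{n^+},\ \frac18g_ne^{t/g_n}\Big\}\ge\frac\theta8\,\Phi_I(t).$$
The last step uses $\Phi_I(t)\le\min\{e\,g_{n^+},\,g_ne^{t/g_n}\}$. The function $\Phi_I$ is bounded on $[0,g_{\min I}]$, so $\Phi_I\preccurlyeq\operatorname{Div}_{M_I}$.

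### Weak embeddings

Put $N=e(\Sigma_n)$ and $\varepsilon=1/(3j)$. The graph $\Lambda=\Sigma_n$ itself satisfies (Λ1)–(Λ3), since $N\le e^{\beta g_n}$ and $J\ge j$. By Lemma 3.3 and Borel–Cantelli, almost surely its labelling is good for all large $n$.

Let $Q$ be an infinite quotient of $M_I$, so that $\operatorname{sr}(Q)<1$. For large $n\in I$, let $f_n:\Sigma_n\to\operatorname{Cay}(Q,S)$ be label-preserving. Write $E^+$ for the terminal vertex of an oriented edge $E$. Lemma 3.4, with $t=m$ and $Y=f_n(E_0^+)$, gives
$$\|f_n(E_m^+)\|\le e^{-am}.$$
Each vertex equals $E_m^+$ with probability at least $1/N$, and $N\le d\,v(\Sigma_n)$. By (N1),
$$\max_x\frac{|f_n^{-1}(x)|}{v(\Sigma_n)}\le d\,e^{-am}\longrightarrow0.$$
This completes the proof of Theorem B. ∎

### Proof of Corollary C

We have
$$\frac{\Phi_I(t)}t=\min_{n\in I}\psi(t/g_n),\qquad\psi(x)=\frac{e^x}x,$$
and $\psi(x)\to\infty$ as $x\to0$ or $x\to\infty$. So $\Phi_I(t)/t$ is bounded on a set of values of $t$ exactly when $\log t$ stays within bounded distance of $\{\log g_n:n\in I\}$ on that set. This proves the criterion in part 1.

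For existence, use the 4-regular Cayley graphs of $\mathrm{SL}_2(\mathbb Z/k\mathbb Z)$, for odd primes $k$, with generators $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$. By theorems of Margulis and Selberg (see [Lu] and [GS, Section 2.3]), they form an expander with girth and diameter comparable to $\log k$.

For a large integer $M$, Bertrand's postulate gives primes $k_n\in[2^{M^n},2^{M^n+1}]$. The corresponding subdivided graphs satisfy $g_1\ge g_0$ and $K\le g_{n+1}/g_n\le K'$ for some $K'$. By Theorem B, with probability at least $p$ the group $M_{\mathbb N}$ is infinite, and each of its infinite quotients has linear divergence and contains a weakly embedded expander.

For part 2, let $\Phi$ and $\Phi'$ correspond to girth sequences $(g_n)$ and $(g'_n)$. If the sets of logarithms are at finite Hausdorff distance, then $\Phi\asymp\Phi'$ directly from the definition.

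Conversely, suppose $\Phi'(t)\le L\Phi(Lt)+Lt+L$. Since $\Phi(g_n)\le e\,g_n$, the ratio $\Phi'(t)/t$ is bounded on the set $\{g_n/L\}$. So every $\log g_n$ lies within a uniformly bounded distance of some $\log g'_k$. The other direction is symmetric. ∎
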